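\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\vr{\varrho}
\def\lg{\langle}
\def\rg{\rangle}
\def\ov{\overline}

\begin{document}
\title{The Willmore cost of a Dehn twist.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: {\it We prove that a path of immersed tori in $S^n$ joining the Clifford torus to its reparametrization by a Dehn twist must reach the Willmore energy $4\pi^2/\sqrt3$. For $n\ge5$ this value is optimal, and every optimal path passes through a M\"obius image of the equilateral minimal torus of $S^5$. The same holds for every mapping class that is not a symmetry of the square torus. The proof consists in finding, in arbitrary codimension, the minimum of the Willmore energy among tori whose conformal class is constrained to an explicit closed curve of the Teichm\"uller space.}

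\medskip

\noindent{\bf Math. Class. 49Q10, 53A31, 53C42, 58E12}

\section{Introduction}

The aim of this work is to compute a min-max value of the Willmore energy
\[
W(\Phi)=\int_{T^2}(1+|H|^2)\,dA,\qquad \Phi:T^2=\R^2/(2\pi\Z)^2\longrightarrow S^n,
\]
by solving a minimization problem with a constraint in the Teichm\"uller space.

The absolute minimum of $W$ on tori is $2\pi^2$. This was proved by Marques and Neves \cite{MN} for $n=3$, and recently by Ni and Wang \cite{NW} for every $n$. It is attained by the Clifford torus
\[
\Phi_{Cl}(\theta_1,\theta_2)=\tfrac1{\sqrt2}\,(e^{i\theta_1},e^{i\theta_2})\in S^3\subset S^n .
\]
It is therefore attained by all the immersions $\Phi_{Cl}\circ\sigma$, where $\sigma$ is a diffeomorphism of $T^2$. We ask how much energy is needed to pass from one of these minimizers to another. For spheres, the analogous question is the cost of the eversion, whose min-max theory was developed by Rivi\`ere \cite{Ri2}.

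The isotopy class of $\sigma$ is a matrix in $GL(2,\Z)$. The eight signed permutation matrices are induced by isometries of $S^3$. Any other class, for instance that of the Dehn twist $(\theta_1,\theta_2)\mapsto(\theta_1,\theta_1+\theta_2)$, changes the marked conformal structure. The answer involves the equilateral minimal torus and its energy:
\[
\Phi_{eq}=\tfrac1{\sqrt3}\,(e^{i\theta_1},e^{i\theta_2},e^{i(\theta_1+\theta_2)})\in S^5,\qquad W_\ast:=W(\Phi_{eq})=\frac{4\pi^2}{\sqrt3}.
\]
By a {\it path} we mean a family of smooth immersions of $T^2$ into $S^n$, indexed by $[0,1]$ and continuous in the $C^2$ topology.

\begin{Th}\label{th1}
Let $n\ge3$, and let $\sigma$ be a diffeomorphism of $T^2$ whose isotopy class is not a signed permutation matrix.
\begin{itemize}
\item[i)] Every path $(\Phi_t)$ from $\Phi_{Cl}$ to $\Phi_{Cl}\circ\sigma$ satisfies
\[
\max_t W(\Phi_t)\ \ge\ \frac{4\pi^2}{\sqrt3}.
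\]
If equality holds, then $n\ge5$ and some $\Phi_t$ is, up to reparametrization, a M\"obius image of $\Phi_{eq}$.
\item[ii)] If $n\ge5$, there is such a path for which equality holds.
\end{itemize}
\end{Th}

In particular, for $2\pi^2\le L<W_\ast$ the set $\{W\le L\}$ has infinitely many path components containing a Clifford torus. For $n\ge5$ they all merge at the level $W_\ast$. The equilateral torus is thus a mountain pass between absolute minimizers, although its second variation is nonnegative. Kusner and Wang \cite{KW} showed that it is stable but not strongly stable.

We identify the Teichm\"uller space of $T^2$ with the upper half-plane. The point $\tau=a+ib$ corresponds to $T_\tau=\C/2\pi(\Z+\tau\Z)$, and $\tau(\Phi)$ denotes the class of an immersion. Minimizers of $W$ with prescribed class were constructed under an energy bound in \cite{KS}. In \cite{Ri1}, Rivi\`ere considered the more general constraint $\tau(\Phi)\in\mathcal N$, for a closed submanifold $\mathcal N$. He derived the Euler--Lagrange equation, including at isothermic surfaces, and obtained possibly branched minimizers.

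These existence results do not identify the minimizers. Explicit ones are known for certain classes by the conformal area method \cite{LY}, \cite{MR}, and for certain classes close to the square by perturbation \cite{NS}, \cite{HN}. See \cite{HP} and \cite{HH} for the conjectural picture. We shall use the following known case.

\begin{Prop}\label{pr1}
{\rm(\cite{LY}, \cite{MR}; see \cite[Theorem 6.2]{KW})} A conformal immersion of $T_\tau$ into $S^n$, with $\tau=\frac12+i\frac{\sqrt3}2$, has $W\ge W_\ast$. Equality holds only if it is M\"obius congruent to $\Phi_{eq}$, which requires $n\ge5$.
\end{Prop}

On the line $a=1/2$ the bound of Montiel and Ros \cite{MR} is $W\ge4\pi^2b/(b^2+3/4)$. It is smaller than $W_\ast$ as soon as $b>\sqrt3/2$. For $b\le3/2$ it is the exact conformal area \cite{Br}, so that method can give no more. Our main estimate is the following.

\begin{Th}\label{th2}
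Let $\Phi:T_{a+ib}\to S^n$ be a conformal immersion, with $n\ge3$ arbitrary. Assume that either
\[
a=\tfrac12\ \mbox{ and }\ \tfrac34<b^2\le\tfrac72,\qquad\mbox{or}\qquad b^2=\tfrac72 .
\]
Then $W(\Phi)>4\pi^2/\sqrt3$.
\end{Th}

This estimate is delicate near the equilateral class. On the line $a=1/2$ there are homogeneous tori in $S^5$ whose energy exceeds $W_\ast$ only by a term of order $(b-\sqrt3/2)^3$.

Set
\[
D=\{|a|\le\tfrac12,\ |\tau|\ge1,\ b^2\le\tfrac72\},\qquad \Omega=D\cup\{-1/\tau:\ \tau\in D\}.
\]
The boundary $\partial\Omega$ is a piecewise smooth Jordan curve around $i$. It solves a max-min problem over constraints.

\begin{Co}\label{co1}
Let $n\ge5$. Among the Jordan curves $\mathcal N$ that avoid the orbit $SL(2,\Z)\cdot i$ and separate two of its points,
\[
\max_{\mathcal N}\ \inf\{W(\Phi):\ \tau(\Phi)\in\mathcal N\}=\frac{4\pi^2}{\sqrt3}.
\]
The maximum is attained by $\partial\Omega$. The minimizers for the constraint $\tau(\Phi)\in\partial\Omega$ are, up to reparametrization, the M\"obius images of $\Phi_{eq}$.
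\end{Co}

We do not determine the min-max value for $n=3,4$. Nor do we identify the minimizer in each individual class covered by Theorem \ref{th2}.

We now describe the proof. We foliate the torus by closed flat geodesics and average along them. This is the starting point of Ni and Wang \cite{NW}. Weighting the two coordinate directions differently goes back to \cite{MR}. In those works the whole torus is balanced by one M\"obius transformation. Here the transformation varies from one circle to the next, and is given by a penalized version of the conformal barycentre of Douady and Earle \cite{DE}. For one particular penalty, $W$ is bounded below by an expression that is exactly quadratic in suitable variables. When $a=1/2$, the first Fourier mode along the circles is antiperiodic, which provides an additional term. The moving transformation has a holonomy that could cancel part of this term. We show that the loss is small enough to be absorbed by the cubic gain.

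\section{Notations and preliminary results.}

Throughout this section $\Phi:T_{a+ib}\to S^n$ is a conformal immersion, with flat coordinates $(x,y)$. We write $\E$ for the mean over $x\in\R/2\pi\Z$, $\|\cdot\|$ for the corresponding $L^2$ norm, and $'$ for the derivative in $y$. We set
\[
k:=\frac1{4b^2}.
\]

\subsection{The Willmore energy in a moving M\"obius gauge.}

We use the light cone model (see \cite{BPP}). Let $\HH$ be the hyperbolic space $\{\lg Y,Y\rg=-1,\ Y_0>0\}$ in the Minkowski space $\R^{n+1,1}$. Put $X_0=(1,\Phi)$. Every positive multiple $X$ of $X_0$ is conformal: $\lg dX,dX\rg=\rho^2(dx^2+dy^2)$. Hence the flat Laplacian satisfies
\[
\lg\Delta X,X\rg=-2\rho^2,\qquad \lg\Delta X,X_x\rg=\lg\Delta X,X_y\rg=0 .
\]
By these relations, replacing $X$ by $e^fX$ changes $\lg\Delta X,\Delta X\rg/4\rho^2$ by $-\Delta f$. Computing with $X_0$, we obtain for every such $X$
\be\label{W}
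W(\Phi)=\int\frac{\lg\Delta X,\Delta X\rg}{4\rho^2}\,dx\,dy .
\ee

Let $Y(y)$ be a smooth $2\pi b$-periodic curve in $\HH$. Denote by $v=Y'$ its velocity and by $\nabla$ the covariant derivative along it. Normalize $X$ by $\lg X,Y\rg=-1$. Then $\nu:=X-Y$ is a unit vector of $T_Y\HH$.

\begin{Lma}\label{l1}
For every bounded measurable function $t(y)$,
\be\label{gauge}
W(\Phi)\ge\int\Big[t|\nu_x|^2+(1-t)|\nabla\nu|^2+(1-2t)\lg\nabla\nu,v\rg-t|v|^2+t\lg\nu,v\rg^2\Big]dx\,dy .
\ee
\end{Lma}

\noindent{\bf Proof of lemma \ref{l1}.} We have $X_x=\nu_x$ and $X_y=v+\nabla\nu+\lg\nu,v\rg Y$. The vector
\[
\frac{\Delta X}{2\rho^2}-Y-\frac{\lg\nu,v\rg}{\rho^2}X_y
\]
is orthogonal to the null vector $X$, so its square is nonnegative. This reads
\[
\frac{\lg\Delta X,\Delta X\rg}{4\rho^2}\ge\lg\Delta X,Y\rg+\rho^2+\lg\nu,v\rg^2 .
\]
The integral of $\lg\Delta X,Y\rg$ equals that of $-|v|^2-\lg\nabla\nu,v\rg$. By conformality,
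\[
\rho^2=t|\nu_x|^2+(1-t)\big(|v+\nabla\nu|^2-\lg\nu,v\rg^2\big).
\]
Inserting these in (\ref{W}) gives (\ref{gauge}).\hfill$\Box$

\subsection{The choice of the gauge.}

Fix $\ga\in(0,1)$ and an origin $o\in\HH$. Define
\[
f_y(Y)=\E\log\big(-\lg Y,X_0(\cdot,y)\rg\big),\qquad \psi(R)=\log\Big(\cosh R+\sqrt{\ga^2+\sinh^2R}\Big).
\]
The function $f_y$ is an average of Busemann functions. Its gradient is $-\E\nu$, and its Hessian $I-\E\,\nu\otimes\nu$ is positive definite. It tends to $+\infty$ at infinity, because the image of $dx$ under the immersed curve $\Phi(\cdot,y)$ has no atoms. Since $\psi'(R)=\sinh R/\sqrt{\ga^2+\sinh^2R}$, the function $\psi(d(o,\cdot))$ is smooth with positive definite Hessian. We define
\[
Y(y):=\mbox{ the unique minimum point of }\ f_y+\psi(d(o,\cdot)).
\]
It depends smoothly on $(o,y)$ and is $2\pi b$-periodic in $y$.

We identify $T_Y\HH$ with $T_o\HH=\R^{n+1}$ by parallel transport along the geodesic from $o$. In coordinates where $o=(1,0)$, write $Y=(C,q)$ with $C=\cosh R$ and $S=|q|=\sinh R$. Where $q\ne0$, put $e=q/S$. Then
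\be\label{conn}
v=R'e+Se',\qquad \nabla w=w'+(C-1)\big(\lg w,e\rg e'-\lg w,e'\rg e\big).
\ee
Where $q=0$, we have $\nabla w=w'$. The minimality of $Y$ means that
\[
m:=\E\nu=\frac{q}{\sqrt{\ga^2+|q|^2}}.
\]
We introduce the smooth functions of $y$
\[
r=\sqrt{1-|m|^2},\qquad \vr=rC=\sqrt{1-(1-\ga^2)|m|^2},\qquad z=\frac{\vr-\ga}{1-\ga^2}\in\Big(0,\frac1{1+\ga}\Big].
\]
They satisfy
\be\label{z}
\vr=\ga+(1-\ga^2)z,\qquad r^2=z(\vr+\ga)=2\ga z+(1-\ga^2)z^2 .
\ee
With $\mu=|m|$ we have, where $\mu\neq0$,
\be\label{R}
S=\frac{\ga\mu}r,\qquad R'=\frac{\ga\mu'}{r^2\vr},\qquad \mu\mu'=-\vr z'.
\ee
We also set
\[
Q=|m'|^2+(1-\ga^2)z'^2,\qquad \tilde Q=Q+(1-\ga^2)\frac{z'^2}{\vr^2}.
\]
Where $\mu\ne0$, (\ref{R}) gives
\be\label{Q}
Q=\mu^2|e'|^2+\frac{\mu'^2}{\vr^2},\qquad \tilde Q=\mu^2|e'|^2+\frac{\mu'^2}{\vr^4}.
\ee

Write $\nu=m+rN$, so that $\E N=0$ and $\|N\|=1$. Let $N_1$ be the part of $N$ with frequencies $\pm1$ in $x$, and let $\eta=\|N-N_1\|^2\in[0,1]$. For $\la\in[0,1+\ga]$ put
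\[
\Lambda=\ga z+\la z^2,\qquad \Theta=\ga z+(1-\ga^2-\la)z^2 .
\]
Both are nonnegative, and their sum is $r^2$.

\begin{Lma}\label{l2}
For $t=\Theta/r^2$, the mean over $x$ of the integrand in (\ref{gauge}) is at least
\be\label{dens}
\Theta+\la Q+\Lambda\|\nabla N\|^2+3\Theta\eta .
\ee
\end{Lma}

\noindent{\bf Proof of lemma \ref{l2}.} We have
\[
\E|\nu_x|^2\ge r^2(1+3\eta),\quad \E|\nabla\nu|^2=|\nabla m|^2+r'^2+r^2\|\nabla N\|^2,\quad \E\lg\nu,v\rg^2\ge\lg m,v\rg^2 .
\]
It therefore suffices to prove the identity
\[
(1-t)(|\nabla m|^2+r'^2)+(1-2t)\lg\nabla m,v\rg-t(|v|^2-\lg m,v\rg^2)=\la Q .
\]
It is trivial in the interior of $\{m=0\}$, so by continuity we may assume $m\ne0$. Then $\nabla m=\mu'e+C\mu e'$ and $\mu'^2+r'^2=\mu'^2/r^2$. By (\ref{conn}), (\ref{R}) and (\ref{Q}), the left side equals
\[
\frac Q{r^2}\big[(1-t)\vr^2+(1-2t)\ga\vr-t\ga^2\big]=\frac Q{r^2}\,(\vr+\ga)\big[(1-t)(\vr+\ga)-\ga\big].
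\]
Since $\vr+\ga=r^2/z$ and $1-t=\Lambda/r^2$, this is $Q(\Lambda/z-\ga)/z=\la Q$.\hfill$\Box$

\subsection{The first harmonic and the holonomy of the gauge.}

The connection (\ref{conn}) is not flat. To compare the values of $N_1$ at different $y$, we use the corrected harmonic
\[
\xi=N_1-\frac{\lg N_1,q\rg\,q}{C(1+C)},
\]
obtained by dividing the component of $N_1$ along $e$ by $C$. We complete it to a Lipschitz curve in a fixed real Hilbert space:
\[
\Psi(y)=\big(\xi(\cdot,y),\ \sqrt{\eta(y)}\,e^{iy/2b}\big)\in L^2(\R/2\pi\Z,\R^{n+1})\oplus\C .
\]

\begin{Lma}\label{l3}
We have $|\Psi|^2\ge1-\ga^2\eta/2$ and, almost everywhere,
\[
|\Psi'|\le\sqrt{\|\nabla N\|^2+k\eta}+\frac{\ga^2}{\vr}\sqrt{\frac{\eta\tilde Q}2}\,.
\]
\end{Lma}

\noindent{\bf Proof of lemma \ref{l3}.} The connection is metric and acts on each Fourier mode separately. Hence
\be\label{kato}
\|\nabla N_1\|^2+\big|(\sqrt\eta\,e^{iy/2b})'\big|^2\le\|\nabla N\|^2+k\eta .
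\ee
At a point where $m=0$ we have $\xi=N_1$ and $\xi'=\nabla N_1$, and the lemma follows.

Assume $m\ne0$ and put $u=\lg N_1,e\rg$. The identity $|\nu|^2=1$ reads $2\lg m,N\rg=r(1-|N|^2)$. Let $\hat N_l$ be the Fourier coefficients of $N$, and set $\alpha_l^2=2|\hat N_l|^2$ for $l\ge1$. Then $\sum\alpha_l^2=1$ and $\alpha_1^2=1-\eta$. The coefficient of $e^{ix}$ in $|N|^2$ has modulus at most $\sum_{l\ge1}\alpha_l\alpha_{l+1}\le\sqrt\eta$. Therefore $4\mu^2\|u\|^2\le2r^2\eta$. Since $S/C=\ga\mu/\vr$, we get
\be\label{u}
\frac SC\,\|u\|\le\frac{\ga r}{\vr}\sqrt{\frac\eta2}\,.
\ee
As $|\Psi|^2=1-(S/C)^2\|u\|^2$ and $r\le\vr$, this gives the first assertion.

Let $\Pi$ be the contraction of $\R^{n+1}$ that divides the component along $e$ by $C$, so that $\xi=\Pi N_1$. Differentiating and using (\ref{conn}), we find
\[
\xi'=\Pi\,\nabla N_1-\frac SC\,u\,\Big(Se'+\frac{R'}Ce\Big).
\]
By (\ref{R}) and (\ref{Q}), the last bracket has norm $\ga\tilde Q^{1/2}/r$. We conclude with (\ref{kato}) and (\ref{u}).\hfill$\Box$

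\subsection{The choice of the origin.}

\begin{Lma}\label{l4}
There exist $o\in\HH$ and $y_0\in\R$ with the following properties. On each of the two intervals $[y_0,y_0+\pi b]$ and $[y_0+\pi b,y_0+2\pi b]$, the end values of $m$ are opposite. If $a=1/2$, the end values of $\Psi$ are moreover orthogonal.
\end{Lma}

\noindent{\bf Proof of lemma \ref{l4}.} For given $y_0$, minimize over $(o,Y_1,Y_2)\in\HH^3$ the function
\[
f_{y_0}(Y_1)+f_{y_0+\pi b}(Y_2)+\psi(d(o,Y_1))+\psi(d(o,Y_2)).
\]
It is proper and strictly convex. Its minimum point is thus unique and continuous in $y_0$, and the component $o=o(y_0)$ is $\pi b$-periodic. For this origin, $Y_1=Y(y_0)$ and $Y_2=Y(y_0+\pi b)$. Stationarity in $o$ is the equation $m(y_0)+m(y_0+\pi b)=0$. Since $m$ is $2\pi b$-periodic, this proves the first assertion for every $y_0$.

If $a=1/2$, then $N(x+\pi,y+2\pi b)=N(x,y)$. Hence $\xi(\cdot,y+2\pi b)=-\xi(\cdot,y)$. Consider the continuous function $\E\lg\xi(\cdot,y_0),\xi(\cdot,y_0+\pi b)\rg$ of $y_0$, computed with the origin $o(y_0)$. It changes sign when $y_0$ is replaced by $y_0+\pi b$, so it has a zero. At this zero, the end values of $\xi$ are orthogonal on both intervals. So are those of $e^{iy/2b}$.\hfill$\Box$

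\medskip

From now on $o$ and $y_0$ are fixed in this way, and $I$ is either of the two intervals. A bar denotes the mean over $I$, and we set
\[
K=b^2\,\ov{z'^2}.
\]
Note that $z$ takes the same value at both ends of $I$. Let $\mathcal E_\la$ be the mean of (\ref{dens}) over $I$. The parameter $\la$ may be chosen independently on the two intervals, and each contributes at least $2\pi^2b\,\mathcal E_\la$ to (\ref{gauge}). Thus, in order to prove $W(\Phi)>W_\ast$, it suffices to find on each interval a constant $\la\in[0,1+\ga]$ such that
\be\label{goal}
\mathcal E_\la>w:=\frac1{\sqrt3\,b}.
\ee

\subsection{Reduction to a quadratic polynomial.}

Take constants $0\le j\le\la+\ga/\bar z$, $c\ge1$, $0\le\ep\le\la$ and $\ep_1\ge0$. Set
\[
h=j\,\big(\ov{z^2}-cK\big)_+,\qquad \la_1=\la-\ep,\qquad \la_2=\la-\ep-\ep_1,
\]
and
\be\label{coef}
\begin{array}{ll}
c_0=4k\la_1, & c_2=(1-\ga^2)(1-4k\la_1)-\la+kj,\\[2mm]
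c_1=\ga(1-8k\la_1),\qquad & c_3=4k(1-\ga^2)\la_2-kcj .
\end{array}
\ee

\begin{Prop}\label{pr2}
Assume either that $j=\ep=\ep_1=0$, or that $a=1/2$ and, everywhere on $I$,
\be\label{H}
k\Lambda+\frac{k\ga^2h^2}{(2-\ga^2)\Lambda}\le\Theta,\qquad E:=\frac{k\ga^4h^2}{2(2-\ga^2)\,\Theta\,\vr^2}\le\min\{\ep,\ \ep_1\vr^2\}.
\ee
If $c_3\ge0$ and $c_2+4c_3\ge0$, then
\[
\mathcal E_\la\ge c_0+c_1\bar z+c_2\bar z^2 .
\]
\end{Prop}

\noindent{\bf Proof of proposition \ref{pr2}.} We first claim that
\be\label{tw}
\ov{\Lambda\|\nabla N\|^2+3\Theta\eta}\ \ge\ kh-\ep\,\ov Q-\ep_1(1-\ga^2)\,\ov{z'^2}.
\ee
This is obvious under the first assumption. Under the second, put $p=h/2b$, so that $p^2=kh^2$. By lemma \ref{l3},
\[
|\Psi|^{-2}\le1+\frac{\ga^2\eta}{2-\ga^2}\le\frac2{2-\ga^2}.
\]
Applying Young's inequality to the two terms in the bound for $|\Psi'|$, and then the first condition in (\ref{H}), we get
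\[
\begin{aligned}
2p\,\frac{|\Psi'|}{|\Psi|}&\le\Lambda\big(\|\nabla N\|^2+k\eta\big)+\frac{p^2}{\Lambda|\Psi|^2}+2\Theta\eta+E\tilde Q\\
&\le\Lambda\|\nabla N\|^2+3\Theta\eta+\frac{p^2}\Lambda+E\tilde Q .
\end{aligned}
\]
The curve $\Psi/|\Psi|$ joins two orthogonal unit vectors, so its length is at least $\pi/2$. The mean of the left side is therefore at least $p/b=2kh$. By lemma \ref{lA} i), the mean of $p^2/\Lambda$ is at most $kh$. Finally $E\tilde Q\le\ep Q+\ep_1(1-\ga^2)z'^2$ by (\ref{H}). This proves (\ref{tw}).

Since $m$ has opposite end values on an interval of length $\pi b$, Wirtinger's inequality and (\ref{z}) give
\[
\ov{|m'|^2}\ge4k\,\ov{|m|^2}=4k\big(1-2\ga\bar z-(1-\ga^2)\ov{z^2}\big).
\]
Combining this with (\ref{tw}) and $h\ge j(\ov{z^2}-cK)$, we obtain
\[
\mathcal E_\la\ge c_0+c_1\bar z+c_2\ov{z^2}+c_3K .
\]
Since $z$ has equal end values, $K\ge4(\ov{z^2}-\bar z^2)$. The sign conditions on $c_3$ and $c_2+4c_3$ now give the result.\hfill$\Box$

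\section{Proofs of the main results.}

\subsection{Proof of theorem \ref{th2}.}

We write $B=b^2$ and establish (\ref{goal}).

\medskip

\noindent{\bf 1st case: $B=7/2$ and $a$ is arbitrary.} Here $k=1/14$ and $w<0.3087$. We take $\ga=0.65$ and $j=\ep=\ep_1=0$.

If $\bar z\ge0.36$, we choose $\la=0$. Proposition \ref{pr2} gives
\[
\mathcal E_\la\ge0.65\,\bar z+0.5775\,\bar z^2>0.3088 .
\]
If $\bar z\le0.36$, we choose $\la=1.1$. Then
\[
c_0=\tfrac{11}{35},\qquad c_1=\tfrac{169}{700},\qquad c_2=-0.704,\qquad c_3=0.1815,
\]
so $c_2+4c_3>0$. The concave polynomial $c_0+c_1s+c_2s^2$ exceeds $0.3099$ at $s=0$ and at $s=0.36$. Hence (\ref{goal}) holds in both situations.

\medskip

\noindent{\bf 2nd case: $a=1/2$ and $3/4<B\le7/2$.} We define $\ga$ and a threshold $z_\ast$ by
\[
\chi=\min\Big\{\frac{1-3k}2,\ \frac15\Big\},\qquad z_\ast=\frac{1-\chi}{\sqrt{B+3/4}},\qquad \ga=\frac{\chi}{z_\ast}.
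\]
The remaining constants are given by the following table.
\[
\begin{array}{c|ccccc}
 & \la_+ & c & \ep & \ep_1 & \delta\\ \hline
\mbox{(A)}\quad 3/4<B\le5/4 & 18/25 & 4/3 & 2\ga^3/7 & 1/20 & 0\\
\mbox{(B)}\quad 5/4<B\le7/2 & (10B+31)/60 & 1 & \ga^2/16 & 1/36 & (B-7/3)_+
\end{array}
\]
On the interval $I$ we choose
\[
\begin{array}{lll}
\la=\la_+,\quad & j=\la+\ga/z_\ast-\delta\quad & \mbox{if }\bar z\le z_\ast,\\[1mm]
\la=1/2, & j=\la+\ga/\bar z-\delta & \mbox{if }\bar z>z_\ast .
\end{array}
\]
Lemma \ref{lB} in the appendix shows that proposition \ref{pr2} applies. Thus $\mathcal E_\la\ge P(\bar z)$, where
\[
P(s)=\begin{cases}c_0+c_1s+c_2s^2&\mbox{if }\bar z\le z_\ast,\\[1mm] c_0+(c_1+k\ga)s+(c_2-k\ga/\bar z)s^2&\mbox{if }\bar z>z_\ast .\end{cases}
\]
The same lemma shows that $P$ is concave with $P(0)\ge w$ in the first situation, and that $P$ is nondecreasing on $\R_+$ in the second. Since $\bar z>0$, it remains to prove $P(z_\ast)>w$.

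The threshold satisfies
\[
4k\big(1-2\ga z_\ast-(1-\ga^2)z_\ast^2\big)=4k\big((1-\chi)^2-z_\ast^2\big)=(1-k)z_\ast^2 .
\]
Consequently $\la$ cancels out of $P(z_\ast)$, and in both situations
\be\label{Pstar}
P(z_\ast)=(1+k)\chi-\chi^2+z_\ast^2-\big(\ep(1-k)+k\delta\big)z_\ast^2 .
\ee

\smallskip

{\it Range (A).} Put $\beta=2b/\sqrt3\in(1,1.3)$. Then $k=1/(3\beta^2)\ge1/5$, $w=2/(3\beta)$, $z_\ast^2=k(1+3k)$, and
\be\label{beta}
\chi=\frac{\beta^2-1}{2\beta^2},\qquad \ga=\frac{\sqrt3\,(\beta^2-1)}{2\sqrt{\beta^2+1}}\le\sqrt{\tfrac32}\,(\beta-1).
\ee
The first three terms of (\ref{Pstar}) add up to
\[
\frac{1+6k-3k^2}4=w+\frac{(\beta-1)^3(3\beta+1)}{12\beta^4}.
\]
The term subtracted from them is
\[
\tfrac27(1-k)\ga\chi^2\le0.07\,\frac{(\beta-1)^3(\beta+1)^2}{\beta^4}.
\]
Since $0.84(\beta+1)^2<3\beta+1$ on $[1,1.3]$, we get $P(z_\ast)>w$.

\smallskip

{\it Range (B).} Here $\chi=1/5$, and (\ref{Pstar}) becomes
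\[
P(z_\ast)=0.1575+\frac{0.050625}B+\frac{0.64-0.16\,\delta/B}{B+3/4}.
\]
For every $\ell>0$ we have $w\le\ell/2+1/(6\ell B)$. Hence $B(B+\frac34)(P(z_\ast)-w)$ is at least
\[
g_\ell(B)=\Big(0.1575-\frac\ell2\Big)B\Big(B+\frac34\Big)+\Big(0.050625-\frac1{6\ell}\Big)\Big(B+\frac34\Big)+0.64B-0.16\,\delta .
\]
This function is concave for $\ell\ge1/3$. It is positive on each of the three intervals below, because it is positive at their ends.
\[
\begin{array}{c|ccc}
\mbox{interval} & [5/4,\,7/4] & [7/4,\,7/3] & [7/3,\,7/2]\\ \hline
\ell & 1/2 & 2/5 & 1/3\\
\mbox{end values exceed} & 0.003,\ 0.008 & 0.018,\ 0.058 & 0.041,\ 0.007
\end{array}
\]
So $P(z_\ast)>w$ again. This completes the proof of theorem \ref{th2}.\hfill$\Box$

\subsection{Proof of theorem \ref{th1} and corollary \ref{co1}.}

\noindent{\bf The lower bound.} The point $i=\tau(\Phi_{Cl})$ is interior to $\Omega$. It is the only point of its $SL(2,\Z)$-orbit in $\Omega$, because $D$ lies in the standard fundamental domain. The class $\tau(\Phi_{Cl}\circ\sigma)$ belongs to this orbit, and equals $i$ only if the matrix of $\sigma$ is orthogonal, that is, a signed permutation matrix.

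Along a path from $\Phi_{Cl}$ to $\Phi_{Cl}\circ\sigma$ the class $\tau(\Phi_t)$ varies continuously. It therefore meets $\partial\Omega$. Every point of $\partial\Omega$ is equivalent under $SL(2,\Z)$ either to the equilateral class or to a class covered by theorem \ref{th2}. That theorem and proposition \ref{pr1} give part i), including the case of equality.

\medskip

\noindent{\bf An optimal path.} Let $n\ge5$. For $p_l\ge0$ with $p_1+p_2+p_3=1$, at most one of them being zero, consider the homogeneous torus (compare \cite{MR})
\[
\Phi_p=\big(\sqrt{p_1}\,e^{i\theta_1},\ \sqrt{p_2}\,e^{i\theta_2},\ \sqrt{p_3}\,e^{i(\theta_1+\theta_2)}\big)\in S^5 .
\]
Its metric is flat, with determinant $s_2=p_1p_2+p_2p_3+p_1p_3$. Its $l$-th component is an eigenfunction of the Laplacian with eigenvalue $(1-p_l)/s_2$. Hence
\[
W(\Phi_p)=\pi^2s_2^{-3/2}\sum_lp_l(1-p_l)^2 .
\]
When two of the $p_l$ equal $s\in[1/3,1/2]$, this is
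\[
F(s)=\frac{2\pi^2(1-3s^2)}{s^{1/2}(2-3s)^{3/2}},\qquad\mbox{with}\qquad\frac{F'(s)}{F(s)}=-\frac{(3s-1)^2}{s(2-3s)(1-3s^2)}\le0 .
\]
Thus $W\le F(1/3)=W_\ast$ along the broken line from $p=(\frac12,\frac12,0)$ through $(\frac13,\frac13,\frac13)$ to $(\frac12,0,\frac12)$. This path starts at $\Phi_{Cl}$. After a further rotation in $SO(6)$, it ends at $\Phi_{Cl}$ composed with the Dehn twist.

The diffeomorphisms $\sigma$ for which $\Phi_{Cl}\circ\sigma$ can be joined to $\Phi_{Cl}$ within $\{W\le W_\ast\}$ form a group. It contains the diffeomorphisms isotopic to the identity. It contains the signed permutations, which are induced by elements of $SO(6)$. We have just seen that it contains a Dehn twist. These generate the diffeomorphism group of $T^2$, and part ii) follows.

\medskip

\noindent{\bf The corollary.} The paths just constructed connect all the points of the orbit of $i$. They therefore cross every curve $\mathcal N$ as in the statement, so the infimum on $\mathcal N$ is at most $W_\ast$. On $\partial\Omega$, which contains the equilateral class, theorem \ref{th2} and proposition \ref{pr1} show that the infimum is $W_\ast$ and identify the minimizers.\hfill$\Box$

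\appendix
\section{Appendix}

We collect the elementary estimates used above. Inequality (\ref{ehl}) is a form of an inequality of Exner, Harrell and Loss \cite{EHL}, and we include its short proof.

\begin{Lma}\label{lA}
Let $z$ be a positive smooth function with equal end values on an interval of length $\pi b$, and let $\zeta=\min z$. Define $\Lambda$, $K$ and $h$ as in section 2, with $0\le j\le\la+\ga/\bar z$ and $c\ge1$. Then
\begin{itemize}
\item[i)] $h\,\ov{\Lambda^{-1}}\le1$;
\item[ii)] $h\le2\zeta\,j\bar z$;
\item[iii)] $h\le2\zeta(\ga+2\la\zeta)$ if $c=4/3$.
\end{itemize}
\end{Lma}

\noindent{\bf Proof of lemma \ref{lA}.} Let $z_0=\big(\ov{z^{-2}}\big)^{-1/2}\le\bar z$, and choose $\theta$ with $\theta'=z_0^2/(bz^2)$. Then $ze^{i\theta}$ has opposite end values. Wirtinger's inequality applied to it reads
\be\label{ehl}
z_0^2\ge\ov{z^2}-K .
\ee
The harmonic mean of a positive function $f$ is $\min\{\ov{f\phi^2}:\ \bar\phi=1\}$, so it is superadditive. The harmonic mean of $z$ is at least $z_0$. Hence that of $\Lambda$ is at least
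\[
\ga z_0+\la z_0^2\ge(\la+\ga/\bar z)z_0^2\ge h,
\]
which is i).

The periodic extension of $z-\zeta$ vanishes at some point. The Dirichlet form of Wirtinger's inequality then gives $\ov{(z-\zeta)^2}\le K$. Therefore $\ov{z^2}-K\le2\zeta\bar z$, which gives ii).

The same bound gives $\ov{z^2}\le(\zeta+\sqrt K)^2\le4\zeta^2+\frac43K$. So $z_1=(\ov{z^2}-\frac43K)_+^{1/2}$ satisfies $z_1\le2\zeta$. Also $z_1\le z_0\le\bar z$ by (\ref{ehl}). Hence $h\le\la z_1^2+\ga z_1$, and iii) follows.\hfill$\Box$

\begin{Lma}\label{lB}
With the choices made in the second case of section 3.1, all the hypotheses of proposition \ref{pr2} hold. Moreover:
\begin{itemize}
\item[i)] if $\bar z\le z_\ast$, then $c_2\le0$ and $c_0\ge w$;
\item[ii)] if $\bar z>z_\ast$, then $c_1+k\ga\ge0$ and $c_2-k\ga/\bar z\ge0$.
\end{itemize}
\end{Lma}

\noindent{\bf Proof of lemma \ref{lB}.} We begin with the ranges of the parameters.

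In range (A) we have $1/5\le k<1/3$, and
\be\label{rA}
\frac\ga{z_\ast}=\frac{\ga^2}\chi=\frac{1-3k}{2k(1+3k)}\le\frac58,\qquad \ga^2\le\frac18,\qquad \ep<0.013 .
\ee
In range (B) we have $k\le1/5$, and
\be\label{rB}
\ga^2=\frac{4B+3}{64}\in\Big[\frac18,\frac{17}{64}\Big],\qquad \frac\ga{z_\ast}=5\ga^2,\qquad \ep\le\frac1{60},\qquad \la_+\le1.1 .
\ee
In particular $\ep\le\la\le1+\ga$.

\medskip

\noindent{\bf Step 1: the bounds on $j$ and $h$.} Clearly $j\le\la+\ga/\bar z$. Also $j\ge\frac12+\ga+\ga^2-\delta$, since $\bar z$ and $z_\ast$ are at most $1/(1+\ga)$. In range (A) this lower bound is obviously positive. In range (B) it is concave in $B$ and positive at both ends. So $j\ge0$.

Next, $j\bar z\le\ga+\la\bar z\le1$. When $\la\le1-\ga^2$, this follows from $\bar z\le1/(1+\ga)$. The only other situation is $\la=\la_+$ in range (B), where $\bar z\le1/(5\ga)$ and $\la_+\le1.1\le5\ga(1-\ga)$. Lemma \ref{lA} ii) now gives $h\le2z$ on $I$.

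Since $\Lambda\ge\ga z$, the first condition in (\ref{H}) follows from
\be\label{H1}
k\Big(\frac{6-\ga^2}{2-\ga^2}\,\ga+\la z\Big)\le\ga+(1-\ga^2-\la)z\qquad\mbox{for }0\le z\le\frac1{1+\ga}.
\ee
Suppose moreover that $\Theta\ge\vartheta z$ for a constant $\vartheta>0$. By the arithmetic-geometric mean inequality, $\vr^2\ge4\ga(1-\ga^2)z$ and $\vr^4\ge\frac{256}{27}\ga^3(1-\ga^2)z$. Therefore
\be\label{H2}
E\le\frac{\ga^2}2\,J,\qquad \frac E{\vr^2}\le\frac{27}{128}\,J,\qquad\mbox{where } J=\frac{k\ga}{(2-\ga^2)(1-\ga^2)\,\vartheta}.
\ee

\noindent{\bf Step 2: the conditions (\ref{H}) in range (A).} We compare the coefficients in (\ref{H1}). For the constant terms we need $\ga^2(1-k)\le4\chi$, which follows from (\ref{rA}). For the linear terms we need $\ga^2\le1-\la(1+k)$. This holds because
\[
\ga^2\le\tfrac5{16}(1-3k)\le0.28-0.72k .
\]
We may thus take $\vartheta=\ga$. Then $J\le64/315$, and $E/\vr^2\le1/20$ by (\ref{H2}).

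To bound $E$ itself we use lemma \ref{lA} iii). Since $\ga z\le0.27$, we have $\ga+2\la z\le1.44\,\vr$, and so $h\le2.88\,z\vr$. Also $\Theta/z^2\ge1+\ga-\la\ge0.28+\ga$. By (\ref{beta}), $1/k=3\beta^2\ge3+4.8\ga$. Hence
\[
E\le\frac{2.22\,\ga^4}{(3+4.8\ga)(0.28+\ga)}\le\frac{2.22\,\ga^4}{8.3\,\ga}\le\frac{2\ga^3}7 .
\]

\noindent{\bf Step 3: the conditions (\ref{H}) in range (B).} We claim that
\be\label{th}
1-\frac\la{1+\ga}\ge\frac{8\ga}{5B}.
\ee
It suffices to treat $\la=\la_+=\frac83\ga^2+\frac{47}{120}$. The claim then reads
\[
\Big(16-\frac3{4\ga^2}\Big)(1+\ga-\la_+)\ge\frac85\Big(1+\frac1\ga\Big).
\]
The left side is log-concave in $\ga$ and the right side is log-convex, so it is enough to check the ends of the range. At $\ga^2=1/8$ the left side exceeds $6.28$ and the right side is below $6.13$. At $\ga^2=17/64$ the corresponding numbers are $5.47$ and $4.71$.

Now $(6-\ga^2)/(2-\ga^2)\le3.31$, so (\ref{H1}) holds at $z=0$. At $z=1/(1+\ga)$ we have $\la z\le1\le3\ga$. The left side of (\ref{H1}) is then at most $6.31\ga/(4B)$, and (\ref{th}) applies. Both sides being affine in $z$, (\ref{H1}) is proved.

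By (\ref{th}) we may take $\vartheta=\min\{\ga,8\ga/(5B)\}$. We have
\[
(2-\ga^2)(1-\ga^2)\ge\tfrac54,\qquad B(2-\ga^2)(1-\ga^2)\ge2 .
\]
The second inequality holds because its left side is log-concave in $B$ and exceeds $2$ at both ends. Hence $J\le1/8$, and (\ref{H2}) gives $E\le\ga^2/16$ and $E/\vr^2\le1/36$.

\medskip

\noindent{\bf Step 4: the coefficients when $\bar z\le z_\ast$.} In range (A) we have $0.707\le\la_1\le0.72$, $\la_2\ge0.657$ and $0.72\le j\le1.345$. Therefore
\[
c_3\ge k/2,\qquad 0.155-1.8k\le c_2\le0.28-1.48k<0 .
\]
In particular $c_2+4c_3>0$. Also $\la_1\ge b/\sqrt3$, which is the inequality $c_0\ge w$.

In range (B) we have $\la_1\ge(B+3)/6\ge b/\sqrt3$, so again $c_0\ge w$. Moreover $j=\frac{721}{960}+\frac{23}{48}B-\delta$. Substituting in (\ref{coef}) and using (\ref{rB}), we find
\[
\begin{aligned}
c_3/k&\ge\tfrac{47}{16}\big(\tfrac{B+3}6-\tfrac1{36}\big)-j>0,\\
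c_2/k&\le-1.15+1.72B-0.875B^2<0,\\
(c_2+4c_3)/k&\ge3.04+1.86B-1.05B^2+3\delta .
\end{aligned}
\]
The last expression is concave on $[5/4,7/3]$ and on $[7/3,7/2]$. It exceeds $0.18$ at the three end points, so it is positive.

\medskip

\noindent{\bf Step 5: the coefficients when $\bar z>z_\ast$.} Here $\la_1\le\la=1/2$. Hence $c_1+k\ga\ge\ga(1-3k)\ge0$, and
\[
c_2-k\ga/\bar z\ge(1-\ga^2)(1-2k)-\tfrac12(1-k)-k\delta .
\]
In range (A) the right side equals $\chi-\ga^2(1-2k)$, which is positive by (\ref{rA}). In range (B), its quotient by $k$ is $(1-\ga^2)(4B-2)-2B+\frac12-\delta$. This is concave in $B$ and exceeds $0.6$ at both ends. Thus ii) holds, and in particular $c_2\ge0$.

It remains to check that $c_3\ge0$. In range (A) we have $\la_2\ge0.437$ and $j\le9/8$, so $4(1-\ga^2)\la_2>3/2\ge cj$. In range (B) we have $\la_2\ge41/90$ and $j\le\frac12+5\ga^2-\delta$. It therefore suffices that
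\[
6.83\,\ga^2\le1.32+\delta .
\]
This holds for $B\le7/3$, where $\ga^2\le37/192$. For $B\ge7/3$ the right side grows faster than the left side.\hfill$\Box$

\end{document}
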